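\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Prb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tT}{\tau_{\mathcal T}}
\newcommand{\tS}{\tau_{\mathcal S}}
\newcommand{\tR}{\tau_{\mathcal R}}

\title{Hitting times for sparse cuts and flexible realisations in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\F$ be any proper subgraph-closed class of graphs. We prove that, with high probability, the random graph process loses its last vertex cut inducing a member of $\F$ at the moment it loses its last such neighbourhood. For fixed $d\geq2$ with $K_{d-1}\in\F$, the same moment makes rigid every realisation in $\R^d$ whose flats of codimension two induce members of $\F$. Taking edgeless graphs and $d=2$ gives the theorems of Clinch, Haslegrave, Huynh and Nixon on stable cuts and NAC-colourings. Other choices settle two of their problems: all injective realisations in the plane become rigid when the minimum degree reaches two, and forest cuts disappear when every neighbourhood contains a cycle.
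\end{abstract}

\section{Introduction}

How degenerate can the positions of the vertices of a random graph be before the graph is able to move? A \emph{realisation} of a graph $G$ in $\R^d$ is a map $\rho\colon V(G)\to\R^d$. It is \emph{flexible} if it can be deformed continuously so that all edges keep their lengths while some distance between two vertices changes, and it is \emph{rigid} otherwise. It is \emph{generic} if its coordinates are algebraically independent over $\mathbb Q$, and \emph{quasi-injective} if adjacent vertices are sent to distinct points.

The generic case is well understood. Lew, Nevo, Peled and Raz \cite{LNPR} showed that, with high probability, the random graph process becomes generically rigid in $\R^d$ when its minimum degree reaches $d$; see \cite{DNS,Peled} for recent developments. On the line, genericity can be dropped. Following \cite{BT22,GIMPS}, Montgomery, Nenadov, Portier and Szab\'o \cite{MNPS} proved that once the minimum degree is two, any two injective realisations in $\R$ with the same edge lengths are congruent. The related problem of reconstructing part of a fixed point set is studied in \cite{BPPRS,Zak}.

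Non-generic realisations in the plane are harder to control. Call a surjective red--blue edge colouring a \emph{NAC-colouring} if neither colour appears exactly once on any cycle. By a theorem of Grasegger, Legersk\'y and Schicho \cite{GLS19}, these colourings detect which connected graphs have flexible quasi-injective realisations in $\R^2$. Clinch, Haslegrave, Huynh and Nixon \cite{CHHN} proved that the random graph process loses its last NAC-colouring and its last stable cut when every vertex comes to lie in a triangle, which happens at edge probability about $(2n^{-2}\log n)^{1/3}$.

They left open the threshold for \emph{injective} realisations, for which no counterpart of NAC-colourings is known (see \cite{GLS20}). They also conjectured that the forest cuts of Chernyshev, Rauch and Rautenbach \cite{CRR} have the same threshold as acyclic neighbourhoods, and raised the corresponding question for $k$-degenerate cuts.

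We prove one theorem that contains their hitting-time results, answers these questions, and holds in every dimension $d\geq 2$. Throughout, a \emph{class} $\F$ is a family of graphs that contains $K_1$ and is closed under isomorphism and under taking subgraphs, including the null graph. It may depend on the number $n$ of vertices of the random graph. For a graph $G$, we say that
\begin{itemize}
\item a vertex $v$ is \emph{weak} if $G[N(v)]\in\F$;
\item a set $S$ is an \emph{$\F$-cut} if $G-S$ is disconnected and $G[S]\in\F$;
\item a realisation $\rho$ in $\R^d$ is an \emph{$\F$-realisation} if $G[\rho^{-1}(L)]\in\F$ for every affine subspace $L$ of dimension $d-2$.
\end{itemize}
In the plane, the last condition says that the vertices placed at any one point induce a member of $\F$. Let $\tT$, $\tS$ and $\tR$ be the first times at which the random graph process has no weak vertex, no $\F$-cut and no flexible $\F$-realisation in $\R^d$, respectively.

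Call $\F$ \emph{admissible} if, for some $p=o(1)$, the random graph $G(n,p)$ asymptotically almost surely (a.a.s.) has no weak vertex. Any class that omits a fixed graph is admissible, by Lemma~\ref{lem:spencer}. In particular, every fixed class other than the class of all graphs is admissible. So is any class whose members have $o(n)$ vertices.

\begin{theorem}\label{thm:main}
Fix $d\geq2$, and let $\F$ be an admissible class containing $K_{d-1}$. Then a.a.s.\ $\tT=\tS=\tR$.
\end{theorem}

With $d=2$ and $\F$ the edgeless graphs, this is the result of \cite{CHHN}. With $\F$ the graphs on at most $d-1$ vertices, it implies the result of \cite{LNPR} quoted above for $d\geq2$.

Our first application covers the whole range between injective and quasi-injective realisations. The \emph{multiplicity} of a realisation is the largest number of vertices placed at one point.

\begin{corollary}\label{cor:mult}
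Let $k=k(n)\geq1$ be arbitrary. A.a.s.\ the random graph process loses its last flexible quasi-injective realisation in $\R^2$ of multiplicity at most $k$ at the first time when every vertex of degree at most $k$ lies in a triangle. In particular:
\begin{enumerate}
\item A.a.s.\ all injective realisations in $\R^2$ become rigid exactly when the minimum degree reaches two. For fixed $x$ and $p=(\log n+\log\log n+x)/n$, the probability that all injective realisations of $G(n,p)$ in $\R^2$ are rigid tends to $e^{-e^{-x}}$.
\item If $k/\log n\to\infty$, the sharp threshold is $\min\{k/n,\ (2n^{-2}\log n)^{1/3}\}$.
\end{enumerate}
\end{corollary}

The second application proves the conjecture on forest cuts in hitting-time form. Put $c_k=\inf_{\lambda>0}\lambda/\Prb(\operatorname{Po}(\lambda)\geq k)$, so that $c_1=1$ and $c_2\approx3.35$.

\begin{corollary}\label{cor:forest}
Fix $k\geq1$. A.a.s.\ the random graph process loses its last $k$-degenerate cut and its last $k$-degenerate neighbourhood at the same time. The sharp threshold is $\sqrt{c_k/n}$. In particular, $n^{-1/2}$ is a sharp threshold for having no forest cut.
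\end{corollary}

The third application extends the theorem of \cite{CHHN} to higher dimensions. Call a realisation in $\R^d$ \emph{non-degenerate} if it maps every copy of $K_d$ to $d$ affinely independent points. For $d=2$ this means quasi-injective.

\begin{corollary}\label{cor:dim}
Fix $d\geq2$. A.a.s.\ all non-degenerate realisations in $\R^d$ of the random graph process become rigid exactly when every vertex comes to lie in a copy of $K_{d+1}$. The sharp threshold is $(d!\,n^{-d}\log n)^{2/(d(d+1))}$.
\end{corollary}

Finally, we determine in which dimensions the equality $\tS=\tR$ survives without admissibility.

\begin{theorem}\label{thm:plane}
If $d=2$, then a.a.s.\ $\tS=\tR$ for every class $\F$. For each $d\geq3$ there is a class containing $K_{d-1}$, and depending on $n$, for which a.a.s.\ $\tS<\tR$.
\end{theorem}

As in \cite{CHHN,LNPR,MNPS}, we find a very large rigid part and then show that no vertices are left over. Section~\ref{sec:flex} finds the rigid part using B\'ezout's inequality in place of NAC-colourings. Section~\ref{sec:weak} deals with the leftover vertices. For a general class we know neither the threshold nor the probability that a vertex is weak, so there we work with stopping times instead of explicit estimates.

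\section{Preliminaries}

We run the random graph process in continuous time. Each pair of vertices of $V=[n]$ receives an independent uniform \emph{label} in $[0,1]$, and $G_p$ consists of the pairs with label at most $p$. Thus $G_p\sim G(n,p)$. The labels are almost surely distinct and put the edges in a uniformly random order, so equalities between hitting times mean the same as in the discrete process.

A \emph{$p$-random subset} contains each element independently with probability $p$. A function $f$ is a \emph{sharp threshold} for a property if, for each fixed $\varepsilon>0$, the graph $G(n,p)$ a.a.s.\ has the property when $p\geq(1+\varepsilon)f$ and a.a.s.\ lacks it when $p\leq(1-\varepsilon)f$. Logarithms are natural, and $n$ is always large. We use the inequalities of Chernoff, Harris and Azuma as in \cite{JLR}.

Deleting an edge cannot destroy a weak vertex, an $\F$-cut or a flexible $\F$-realisation. Hence the three properties defining $\tT$, $\tS$ and $\tR$ are monotone. We set $\tT=\infty$ if $K_n$ has a weak vertex.

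\begin{lemma}\label{lem:easy}
If $K_{d-1}\in\F$, then every graph with an $\F$-cut has a flexible $\F$-realisation in $\R^d$. Consequently $\tS\leq\tR$.
\end{lemma}

\begin{proof}
Let $S$ be an $\F$-cut of $G$, and fix a flat $L$ of dimension $d-2$. Place $S$ in $L$ so that any $d-1$ or fewer of its vertices are affinely independent. Place the other vertices one at a time, avoiding $L$ and every flat spanned by at most $d-1$ earlier vertices. Then any $d$ vertices that are not all in $S$ are affinely independent. So the set of vertices on a $(d-2)$-flat is contained in $S$ or has size at most $d-1$, and in both cases it induces a member of $\F$. Rotating one component of $G-S$ about $L$ preserves the edge lengths and changes its distances to the other components.
\end{proof}

The neighbourhood of a weak vertex of degree less than $n-1$ is an $\F$-cut. Also, isolated vertices are weak. Therefore, for any $p_1=o(1)$, a.a.s.
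\begin{equation}\label{eq:easy}
\tS\geq\min\{\tT,p_1\}\qquad\text{and}\qquad \tT\geq\frac{\log n}{2n}.
\end{equation}

We need three further known results.

\begin{lemma}[Spencer \cite{Spencer}]\label{lem:spencer}
For fixed $r\geq2$, the function $(r!\,n^{-r}\log n)^{2/(r(r+1))}$ is a sharp threshold for every vertex to lie in a copy of $K_{r+1}$.
\end{lemma}

\begin{lemma}[B\'ezout's inequality; see \cite{Heintz}]\label{lem:bezout}
Let $Z\subseteq\mathbb C^N$ be an irreducible variety, and let $f$ be a polynomial of degree at most $2$ that does not vanish identically on $Z$. Then the irreducible components of $Z\cap\{f=0\}$, if there are any, have dimension $\dim Z-1$, and their degrees sum to at most $2\deg Z$.
\end{lemma}

For a real function $f$ of a $p$-random subset $y$ of a finite set, write $f=\sum_T\hat f(T)\chi_T$ for its expansion in the orthonormal basis $\chi_T(y)=\prod_{v\in T}(\mathbf 1_{v\in y}-p)/\sqrt{p(1-p)}$.

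\begin{lemma}[Hypercontractivity; see {\cite[Chapter 10]{OD}}]\label{lem:hyper}
If $0<p\leq1/2$, $s>2$ and $0<\gamma\leq(s-1)^{-1/2}p^{1/2-1/s}$, then $\|f\|_s^2\leq\sum_T\gamma^{-2|T|}\hat f(T)^2$.
\end{lemma}

\section{The threshold for weak sets}\label{sec:weak}

Call a set $U\subseteq V$ \emph{weak} in $G$ if $G[N(u)\setminus U]\in\F$ for every $u\in U$. Thus $\{v\}$ is weak exactly when $v$ is. In this section we show that all small weak sets have disappeared by the time the last weak vertex does. We write $\tau=\tT$.

\begin{theorem}\label{thm:weak}
Let $\F$ be any class, let $C>0$ be constant, and let $p_1=o(1)$. A.a.s.\ either $\tau>p_1$, or $G_\tau$ has no non-empty weak set of size at most $C\log(n\tau)/\tau$.
\end{theorem}

Increasing $p_1$ strengthens the statement, so suppose that $p_1\geq n^{-1/2}$. Then a.a.s.\ $G_{p_1}$ has maximum degree at most $2np_1$. On this event, removing from $\F$ the graphs with more than $2np_1$ vertices does not change the weak sets of $G_p$ for any $p\leq p_1$. Setting $\bar p=4p_1$, we may therefore assume throughout this section that
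\begin{equation}\label{eq:bounded}
n^{-1/2}\leq\bar p=o(1)\quad\text{and every member of $\F$ has at most $n\bar p/2$ vertices.}
\end{equation}

Let $X$ be a $p$-random subset of $V$, independent of the labels. For $U\subseteq V$ define
\[
q_U(p)=\Prb_X\bigl(G_p[X\setminus U]\in\F\bigr),
\]
where only $X$ is random. The function $q_U$ is determined by the labels of the pairs inside $V\setminus U$. It is non-increasing and right-continuous, it can jump only at those labels, and $q_U(0)=1$. For $U\subseteq W$ and $p<1$ we have
\begin{equation}\label{eq:compare}
q_U(p)\leq q_W(p)\leq(1-p)^{-|W\setminus U|}\,q_U(p).
\end{equation}
The second inequality follows by considering the event that $X$ misses $W\setminus U$.

We deduce Theorem~\ref{thm:weak} from three lemmas. Let $\mathcal E(U,\beta)$ be the event that there is a time $p$ at which $U$ is weak in $G_p$ and $q_U(p)\leq\beta$.

\begin{lemma}\label{lem:first}
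For $U\subseteq V$ and $\beta>0$, the event $\mathcal E(U,\beta)$ has probability at most $\beta^{|U|}$ and is independent of the labels of the pairs inside $U$.
\end{lemma}

\begin{lemma}\label{lem:second}
If $\omega\to\infty$ and $\omega\leq\log n$, then a.a.s.\ $q_\emptyset(\tau)\leq\omega/n$.
\end{lemma}

\begin{lemma}\label{lem:stable}
Fix $0<c<1$ and let $n^{c-1}\leq p\leq\bar p$. With probability $1-O(n^{-6})$, uniformly in $p$, every set $U$ of size at most $p^{-1}\log^2n$ satisfies $q_U(p)\leq2\max\{q_\emptyset(p),1/n\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Put $\omega=\min\{\log n,\bar p^{-1/3}\}$ and $c=\min\{1/2,1/(40C)\}$. A.a.s.\ all of the following hold: no two labels are within $n^{-5}$ of each other; the conclusion of Lemma~\ref{lem:stable} holds at every multiple of $n^{-5}$ in its range; $q_\emptyset(\tau)\leq\omega/n$; and $\tau\geq\log n/(2n)$. Assume these, and suppose that $\tau\leq p_1$ and that $U$ is a non-empty weak set in $G_\tau$ of size at most $C\log(n\tau)/\tau$.

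Let $p$ be the least multiple of $n^{-5}$ with $p\geq\tau$. Then $G_p=G_\tau$, $q_\emptyset(p)\leq\omega/n$ and $|U|\leq2C\log(np)/p$. The vertex set of a component of $G_p[U]$ is again weak, so we may assume that $G_p[U]$ is connected. Since $G_p$ has no weak vertex, $|U|\geq2$.

If $p\leq n^{c-1}$, then \eqref{eq:compare} gives
\[
q_U(p)\leq e^{2p|U|}\,\omega/n\leq(np)^{4C}\,\omega/n\leq\omega n^{-9/10}.
\]
If $p>n^{c-1}$, then Lemma~\ref{lem:stable} gives $q_U(p)\leq2\omega/n$. So for one of the two deterministic pairs
\[
(\beta,p')=(\omega n^{-9/10},\,n^{-1/2}),\qquad(\beta,p')=(2\omega/n,\,\bar p),
\]
there is a set $U$ with $|U|\geq2$ such that $\mathcal E(U,\beta)$ holds and $G_{p'}[U]$ is connected. In both cases $np'\beta\to0$. By Lemma~\ref{lem:first} and a union bound over spanning trees of $U$, such a set exists with probability at most
\[
\sum_{u\geq2}\binom nu u^{u-2}(p')^{u-1}\beta^u\leq\frac1{p'}\sum_{u\geq2}(enp'\beta)^u=O(n^2p'\beta^2).
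\]
This is $O(\omega^2n^{-3/10})$ for the first pair and $O(\omega^2\bar p)$ for the second, and both tend to zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
The event does not involve the pairs inside $U$. Condition on the labels inside $V\setminus U$. We may assume that $q_U$ takes a value at most $\beta$; let $\theta$ be the first time it does so. If $\mathcal E(U,\beta)$ holds, then $U$ is weak in $G_\theta$. The sets $N_{G_\theta}(u)\setminus U$, for $u\in U$, are independent $\theta$-random subsets of $V\setminus U$. Each induces a member of $\F$ with probability $q_U(\theta)\leq\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Put $\beta=\omega/n$, and abbreviate $q_{\{v\}}$ to $q_v$. Let $\sigma_v$ be the first time at which $q_v\leq\beta$. By \eqref{eq:bounded} and Chernoff's inequality, $0<\sigma_v\leq\bar p$.

We claim that $q_v(\sigma_v)\geq(1-\bar p)\beta$. This is clear if $q_v$ is continuous at $\sigma_v$. Otherwise $\sigma_v$ is the label of a pair $xy$ inside $V\setminus\{v\}$. The function $q_{\{v,x\}}$ is continuous at $\sigma_v$ and exceeds $\beta$ at all earlier times. Hence $q_{\{v,x\}}(\sigma_v)\geq\beta$, and the claim follows from \eqref{eq:compare}.

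Let $A_v$ be the event that $v$ is weak at time $\sigma_v$. Since $\sigma_v$ does not depend on the labels at $v$,
\[
(1-\bar p)\beta\leq\Prb(A_v)=\E\,q_v(\sigma_v)\leq\beta.
\]
Suppose that $A_u$ and $A_v$ both hold, where $u\neq v$ and, say, $\sigma_u\leq\sigma_v$. Then $\{u,v\}$ is weak at time $\sigma_u$, and $q_{\{u,v\}}(\sigma_u)\leq\beta/(1-\bar p)$ by \eqref{eq:compare}. Thus $\mathcal E(\{u,v\},\beta/(1-\bar p))$ holds, and Lemma~\ref{lem:first} gives $\Prb(A_u\cap A_v)\leq\beta^2/(1-\bar p)^2$. By the Cauchy--Schwarz inequality,
\[
\Prb\Bigl(\bigcup_vA_v\Bigr)\geq\frac{(1-\bar p)^2\omega^2}{\omega+\omega^2/(1-\bar p)^2}=1-o(1).
\]
If $A_v$ holds, then $\tau>\sigma_v$, and so $q_\emptyset(\tau)\leq q_v(\tau)\leq q_v(\sigma_v)\leq\beta$.
\end{proof}

The last lemma says that no small set of vertices has much influence on $q_\emptyset$. Applying hypercontractivity to influences goes back to Kahn, Kalai and Linial \cite{KKL}. The change of measure in Claim~\ref{cl:mean} is of the kind used for PAC-Bayesian bounds \cite{McA}.

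\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Write $G=G_p$ and $q_U=q_U(p)$, and put $\eta=n^{-c/3}$ and $\delta=n^{-c/12}$. Call a set \emph{small} if its size is at most $p^{-1}\log^2n$.

Given $G$, let $Y_U$ be distributed as $X\setminus U$ conditioned on $G[X\setminus U]\in\F$. Its law depends only on $G-U$. We write $\Prb_Y$ and $\E_Y$ for probability and expectation over $Y_U$, with $G$ fixed. For $Y\subseteq V$, add a new vertex to $G[Y]$ and join it to a $p$-random subset of $Y$. Let $\ell(Y)$ be the probability that the resulting graph is not in $\F$. Define
\[
\ell_U=\E_Y\,\ell(Y_U),\qquad \pi_U(x)=\Prb_Y\bigl(G[Y_U\cup\{x\}]\notin\F\bigr)\quad(x\in U).
\]
Conditioning on whether $x\in X$ gives
\begin{equation}\label{eq:influence}
q_{U\setminus\{x\}}=(1-p\,\pi_U(x))\,q_U.
\end{equation}

\begin{claim}\label{cl:mean}
With probability $1-O(n^{-6})$, every small set $U$ with $q_U\geq1/n$ has $\ell_U\leq2\eta$.
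\end{claim}

\begin{claim}\label{cl:tail}
Fix $U$ and $x\in U$. Conditional on any outcome of $G-U$ with $\ell_U\leq2\eta$, the probability that $\pi_U(x)\geq\delta$ is at most $n^{-7}$.
\end{claim}

We first show how the claims imply the lemma. Suppose that a small set $W$ has $q_W>2\max\{q_\emptyset,1/n\}$, and choose $U\subseteq W$ to maximise $(1-\delta p)^{|U|}q_U$. Since $(1-\delta p)^{|W|}\geq1-\delta\log^2n\geq1/2$, the maximum exceeds $\max\{q_\emptyset,1/n\}$. Hence $U\neq\emptyset$ and $q_U\geq1/n$. By maximality and \eqref{eq:influence}, we have $\pi_U(x)\geq\delta$ for every $x\in U$. Outside the exceptional event of Claim~\ref{cl:mean}, we also have $\ell_U\leq2\eta$.

For a fixed $U$, the variables $\pi_U(x)$ with $x\in U$ are independent given $G-U$, since $\pi_U(x)$ is then determined by $N(x)\setminus U$. By Claim~\ref{cl:tail}, a non-empty set $U$ with $\ell_U\leq2\eta$ and $\min_{x\in U}\pi_U(x)\geq\delta$ exists with probability at most $\sum_{u\geq1}n^un^{-7u}=O(n^{-6})$, as required.

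\begin{proof}[Proof of Claim~\ref{cl:mean}]
For $Y\subseteq V$, let $b(Y)$ be the number of vertices $x\notin Y$ with $G[Y\cup\{x\}]\notin\F$. Call $Y$ \emph{misleading} if $\ell(Y)>\eta+4b(Y)/n$.

Fix $Y$ with $|Y|\leq n/2$. Given $G[Y]$, the variable $b(Y)$ has distribution $\operatorname{Bin}(n-|Y|,\ell(Y))$. For $Y$ to be misleading, we need $\ell(Y)>\eta$ and $b(Y)$ must be below half its mean. By Chernoff's inequality this has probability at most $e^{-\eta n/16}$. Also $\Prb(|X|>n/2)\leq e^{-n}$. Markov's inequality now shows that, with probability at least $1-2e^{-\eta n/32}$, the graph $G$ satisfies
\[
\Prb_X(X\text{ is misleading})\leq e^{-\eta n/32}.
\]
Fix such a graph $G$, and let $U$ be small with $q_U\geq1/n$. For every $Y$,
\[
\Prb_Y(Y_U=Y)\leq\frac{\Prb_X(X=Y)}{(1-p)^{|U|}q_U}\leq ne^{2\log^2n}\,\Prb_X(X=Y).
\]
As $\eta n\geq n^{2/3}$, the set $Y_U$ is misleading with probability $o(\eta)$. Therefore
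\begin{equation}\label{eq:ell}
\ell_U\leq\eta+\frac4n\,\E_Y\,b(Y_U)+o(\eta).
\end{equation}

For every $x\in V$ we have
\[
\Prb_Y(x\in Y_U)\leq p\,\Prb_Y\bigl(G[Y_U\cup\{x\}]\in\F\bigr).
\]
Indeed, the left side is zero if $x\in U$, and otherwise equality follows by conditioning on $Y_U\setminus\{x\}$. Summing over $x$ gives $\E_Y|Y_U|\leq p\,(n-\E_Y\,b(Y_U))$.

On the other hand, Chernoff's inequality shows that $|X\setminus U|<(n-|U|)p-\sqrt{6np\log n}$ with probability at most $n^{-3}$. Since $q_U\geq1/n$, the same inequality holds for $|Y_U|$ with probability at most $n^{-2}$. Using $p|U|\leq\log^2n$ and $np\geq n^c$, we obtain $\E_Y|Y_U|\geq np-3\sqrt{np\log n}$. Hence
\[
\frac1n\,\E_Y\,b(Y_U)\leq3\sqrt{\frac{\log n}{np}}=o(\eta),
\]
and the claim follows from \eqref{eq:ell}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:tail}]
Given $G-U$, the set $y=N(x)\setminus U$ is a $p$-random subset of $V\setminus U$. For $Y\subseteq V\setminus U$, let $\phi_Y(y)$ indicate that $G[Y\cup\{x\}]\notin\F$. Then $\phi_Y$ depends only on $y\cap Y$, and $\|\phi_Y\|_2^2=\ell(Y)$. Moreover $\pi_U(x)=f(y)$, where $f=\E_Y\,\phi_{Y_U}$.

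The coefficient $\hat\phi_Y(T)$ vanishes unless $T\subseteq Y$. Since $G[X\setminus U]\in\F$ is a decreasing event in $X$, Harris's inequality gives $\Prb_Y(T\subseteq Y_U)\leq p^{|T|}$. By the Cauchy--Schwarz inequality,
\[
\hat f(T)^2\leq p^{|T|}\,\E_Y\,\hat\phi_{Y_U}(T)^2.
\]
Let $s=\lceil96/c\rceil$. Because $p\leq\bar p=o(1)$, we have $p^{1/s}\leq(s-1)^{-1/2}$, so Lemma~\ref{lem:hyper} applies with $\gamma=\sqrt p$. It yields
\[
\|f\|_s^2\leq\sum_Tp^{-|T|}\hat f(T)^2\leq\E_Y\|\phi_{Y_U}\|_2^2=\ell_U\leq2\eta.
\]
Thus $f(y)\geq\delta$ with probability at most $(\sqrt{2\eta}/\delta)^s=2^{s/2}n^{-cs/12}\leq n^{-7}$.
\end{proof}

With both claims established, the lemma follows.
\end{proof}

\section{The threshold for flexible realisations}\label{sec:flex}

We now show that every flexible realisation of the random graph gives rise to a small weak set. The key statement does not involve $\F$.

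\begin{lemma}\label{lem:flex}
Fix $d\geq2$ and put $C=128(d+1)$. A.a.s.\ the following holds for every $p\geq\log n/(2n)$ and every flexible realisation $\rho$ of $G_p$ in $\R^d$. There is a non-empty set $U$ of at most $C\log(np)/p$ vertices such that, for each $u\in U$, the affine hull of $\rho(N(u)\setminus U)$ has dimension at most $d-2$ and does not contain $\rho(V\setminus U)$.
\end{lemma}

If $\rho$ is an $\F$-realisation, then the set $U$ is weak. Together with \eqref{eq:easy} and Theorem~\ref{thm:weak}, this shows that for any class $\F$ and any $p_1=o(1)$, a.a.s.
\begin{equation}\label{eq:key}
\tT\leq p_1\quad\Longrightarrow\quad\tR\leq\tT.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By admissibility, there is $p_1=o(1)$ such that a.a.s.\ $\tT\leq p_1$. Then \eqref{eq:easy}, Lemma~\ref{lem:easy} and \eqref{eq:key} give $\tT\leq\tS\leq\tR\leq\tT$.
\end{proof}

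\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $d=2$ and $p_1=n^{-1/10}$. If $\tT\leq p_1$, we conclude as in the previous proof. Otherwise we may assume that $\tS\geq p_1$, by \eqref{eq:easy}. A.a.s.\ any two vertices of $G_{p_1}$ have at least $n^{4/5}/2$ common neighbours.

Suppose that $G_{\tS}$ has a flexible $\F$-realisation $\rho$, and take $U$ from Lemma~\ref{lem:flex}. Then $|U|\leq Cn^{1/10}\log n$, so any two vertices have a common neighbour outside $U$. Each set $N(u)\setminus U$ with $u\in U$ is mapped to a single point, and it follows that this point $o$ is the same for all $u\in U$. Some vertex outside $U$ is not mapped to $o$, and $\rho^{-1}(o)\setminus U$ separates it from $U$. This is an $\F$-cut of $G_{\tS}$, a contradiction. Hence $\tR\leq\tS$, and Lemma~\ref{lem:easy} gives equality.

Now let $d\geq3$, and let $\F$ consist of all graphs with at most $n-3$ vertices. The last two edges of the process are a.a.s.\ disjoint. The graph $G$ obtained from $K_n$ by deleting them is $(n-2)$-connected, so it has no $\F$-cut. The ends of the two deleted edges induce a $4$-cycle $Q$ in $G$.

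Write $\R^d=\R^{d-3}\times\R^3$. Place $Q$ generically in $\{0\}\times\R^3$. Place the other vertices in $L=\R^{d-3}\times\{0\}$ so that any $d-2$ of them span $L$. A flat containing at least $n-2$ vertices contains $L$ and two vertices of $Q$, so it has dimension at least $d-1$. We therefore have an $\F$-realisation.

Joining $Q$ to the origin of $\R^3$ gives a wheel with five vertices and $8<3\cdot5-6$ edges, which is flexible \cite{AR}. A flex of the wheel that fixes the origin preserves all distances from $Q$ to $L$, so it extends to a flex of $G$. Thus $\tS<\tR$.
\end{proof}

It remains to prove Lemma~\ref{lem:flex}. We start with a general fact about random systems of equations. It is a non-linear version of the rank-increment argument in \cite{LNPR}. Using degrees to control the number of vanishing patterns is an idea familiar from \cite{Heintz,RBG}.

\begin{lemma}\label{lem:zeros}
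Let $(f_i)_{i\in I}$ be a finite family of complex polynomials of degree at most $2$ in $N$ variables, let $J$ be a $p$-random subset of $I$, and let $h\geq0$. The probability that some point of $\mathbb C^N$ is a zero of $f_i$ for all $i\in J$, but is not a zero of $f_i$ for at least $h$ indices $i\in I$, is at most $4^Ne^{-ph/2}$.
\end{lemma}

\begin{proof}
Put $\theta=1-p/2$. We show that, for every irreducible variety $Z\subseteq\mathbb C^N$ and every integer $h$, the probability that $Z$ contains such a point is at most
\[
M:=\deg Z\cdot4^{\dim Z}\,\theta^h.
\]
The lemma follows by taking $Z=\mathbb C^N$ and rounding $h$ up.

We use induction on $|I|$. If $h\leq0$ then $M\geq1$, and if $h>0$ and $I=\emptyset$ then the probability is zero. Otherwise pick $i\in I$. If $f_i$ vanishes on $Z$, discard it and apply the induction hypothesis. Suppose that it does not.

If $i\notin J$, then at least $h-1$ of the other polynomials must be non-zero at the point, so the conditional probability is at most $M/\theta$. If $i\in J$, then the point lies in a component of $Z\cap\{f_i=0\}$, and at least $h$ of the other polynomials are non-zero there. Summing the inductive bound over these components and using Lemma~\ref{lem:bezout}, the conditional probability is at most $M/2$. Since $1-p\leq\theta^2$, the total is at most
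\[
\Bigl(\frac{1-p}{\theta}+\frac p2\Bigr)M\leq\Bigl(\theta+\frac p2\Bigr)M=M.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:giant}
Let $d$ and $C$ be as in Lemma~\ref{lem:flex}. A.a.s.\ the following holds for every $p\geq\log n/(2n)$. If two realisations of $G_p$ in $\R^d$ have the same edge lengths, then after deleting at most $C\log(np)/p$ vertices, all their pairwise distances agree.
\end{lemma}

\begin{proof}
First fix $p\geq\log n/(4n)$, and put $r=2d+2$ and $m=\lceil16r\log(np)/p\rceil$. Note that $m\geq\log n$. For $x,y\in V$ let
\[
f_{xy}=\|\rho(x)-\rho(y)\|^2-\|\rho'(x)-\rho'(y)\|^2,
\]
a quadratic polynomial in the coordinates of two realisations $\rho,\rho'$.

Suppose that $\rho$ and $\rho'$ give each edge of $G_p$ the same length, and that there are $m$ disjoint pairs $x_iy_i$ with $f_{x_iy_i}\neq0$. The matrix $(f_{x_iy_j})_{i,j\leq m}$ has non-zero diagonal entries, and expanding the squares shows that its rank is at most $r$. So it has no diagonal principal submatrix of order $r+1$. By Tur\'an's theorem, it has at least
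\[
m+\frac m2\Bigl(\frac mr-1\Bigr)\geq\frac{m^2}{2r}
\]
non-zero entries. Hence there is a set $W$ of $2m$ vertices such that $f_{xy}$ vanishes for all edges $xy$ of $G_p[W]$, but is non-zero for at least $m^2/(2r)$ pairs in $W$.

The polynomials belonging to $W$ involve $4dm$ variables. By Lemma~\ref{lem:zeros}, the probability that such $W$, $\rho$ and $\rho'$ exist is at most
\[
\binom n{2m}4^{4dm}e^{-pm^2/(4r)}\leq\bigl((np)^2\,4^{4d}\,(np)^{-4}\bigr)^m\leq e^{-m}\leq\frac1n.
\]
Outside this event, for any $\rho,\rho'$ with the same edge lengths, a maximal matching of pairs with $f_{xy}\neq0$ covers at most $2(m-1)\leq32r\log(np)/p$ vertices. Deleting them leaves no such pair.

A.a.s.\ this conclusion holds at all $O(\log n)$ values $p=2^{-j}\geq\log n/(4n)$. For general $p\geq\log n/(2n)$, apply it at the value $2^{-j}\in(p/2,p]$. This costs at most a factor of two, and $64r=C$.
\end{proof}

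\begin{proof}[Proof of Lemma~\ref{lem:flex}]
Assume the conclusion of Lemma~\ref{lem:giant}, and let $\rho$ be a flexible realisation of $G_p$. Consider the finitely many numbers
\[
\bigl|\,\|z-\rho(v)\|-\|\rho(u)-\rho(v)\|\,\bigr|,
\]
where $u,v\in V$ and $z$ is the reflection of $\rho(u)$ in a hyperplane spanned by points of $\rho(V)$. Choose $\varepsilon>0$ smaller than all of them that are non-zero.

Along a flex, the vector of pairwise distances is continuous and not constant. So there is a realisation $\rho'$ with the same edge lengths as $\rho$, whose pairwise distances are within $\varepsilon$ of those of $\rho$ but not all equal to them. Let $B$ be a largest set of vertices on which all distances agree, and put $U=V\setminus B$. Then $1\leq|U|\leq C\log(np)/p$. After composing $\rho'$ with an isometry, we may assume that $\rho'=\rho$ on $B$.

Let $u\in U$. By the maximality of $B$, some $v\in B$ satisfies $\|\rho'(u)-\rho(v)\|\neq\|\rho(u)-\rho(v)\|$. Hence $\rho'(u)\neq\rho(u)$. The hyperplane $H$ of points equidistant from $\rho(u)$ and $\rho'(u)$ contains $\rho(N(u)\setminus U)$ but not $\rho(v)$. If $\rho(N(u)\setminus U)$ spanned $H$, then $z=\rho'(u)$ would contradict the choice of $\varepsilon$. So its affine hull has dimension at most $d-2$, and it misses $\rho(v)$.
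\end{proof}

\section{Thresholds for particular classes}

Each class in this section omits a fixed clique and is therefore admissible. By Theorem~\ref{thm:main}, we need only identify the weak vertices and find the threshold for their disappearance.

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Let $d=2$, and let $\F$ consist of the edgeless graphs on at most $k$ vertices. The $\F$-realisations are the quasi-injective realisations of multiplicity at most $k$. A vertex is weak exactly when it has degree at most $k$ and lies in no triangle. This proves the hitting-time statement. For $k=1$, the limiting probability is that of having minimum degree at least two \cite{ER61}.

Suppose that $k/\log n\to\infty$, and let $p^*=\min\{k/n,(2n^{-2}\log n)^{1/3}\}$. We use Chernoff's inequality and Lemma~\ref{lem:spencer}. At $(1+\varepsilon)p^*$, a.a.s.\ all degrees exceed $k$ or all vertices lie in triangles. At $(1-\varepsilon)p^*$, a.a.s.\ all degrees are at most $k$ and some vertex lies in no triangle.
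\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forest}]
Let $\F$ be the $k$-degenerate graphs, that is, those with empty $(k+1)$-core. We use two known facts about $G(m,p)$ when $mp\to c$.
\begin{itemize}
\item If $c<c_k$, it is $k$-degenerate with probability at least some constant $\gamma>0$.
\item If $c>c_k$, it is $k$-degenerate with probability at most $\exp(-m^{\Omega(1)})$.
\end{itemize}
For $k\geq2$, both follow from the results of Pittel, Spencer and Wormald \cite[Theorems 1 and 2]{PSW}. For $k=1$ the first is in \cite{ER60}. For the second, the number of edges outside a spanning forest has expectation $\Omega(m)$ \cite{ER60} and changes by at most one when an edge is moved. Azuma's inequality, applied after conditioning on the number of edges, gives the bound.

Let $p=\sqrt{c/n}$. A.a.s.\ all degrees are $(1+o(1))\sqrt{cn}$. Given its size $m$, a neighbourhood induces a copy of $G(m,p)$, and $mp\to c$. If $c>c_k$, a union bound shows that a.a.s.\ there is no weak vertex.

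If $c<c_k$, fix a constant number $j$ of vertices and reveal their neighbourhoods. A.a.s.\ they are pairwise non-adjacent, and any two have at most $\log n$ common neighbours. Then $O(\log^2n)$ pairs lie in more than one of the neighbourhoods, and a.a.s.\ none of these pairs is an edge. With these pairs deleted, the $j$ neighbourhoods induce independent graphs, each $k$-degenerate with probability at least $\gamma$. So the probability that there is no weak vertex is at most $(1-\gamma)^j+o(1)$, and $j$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Let $\F$ be the $K_d$-free graphs. Any $d$ points are affinely dependent exactly when they lie on a $(d-2)$-flat, so the $\F$-realisations are the non-degenerate ones. A vertex is weak exactly when it lies in no copy of $K_{d+1}$. Now apply Lemma~\ref{lem:spencer}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} covers every fixed proper class containing $K_{d-1}$, but we have not settled all classes that vary with $n$. When $\F$ is not admissible, we do not know whether a.a.s.\ the last $\F$-cut can be taken to be a neighbourhood. By Theorem~\ref{thm:plane}, this is the only point that remains in the plane. Bollob\'as and Thomason \cite{BT85} proved that it can when $\F$ consists of the graphs on at most $k$ vertices, for any $1\leq k=k(n)\leq n-2$. Combining the two results, a.a.s.\ all realisations in $\R^2$ of multiplicity at most $k$ become rigid exactly when the minimum degree exceeds $k$.

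Random regular graphs suggest a second question. Every graph of bounded degree with a vertex in no triangle and sufficiently many vertices has a stable cut, but injective realisations behave very differently. What is the least $k$, if there is one, such that a.a.s.\ every injective realisation in $\R^2$ of a random $k$-regular graph is rigid?

Finally, the problem on randomly perturbed graphs in \cite{CHHN} is not addressed here. A deterministic part of the graph can create weak sets that contain no weak vertex, so Theorem~\ref{thm:weak} would need to be replaced.

\begin{thebibliography}{99}

\bibitem{AR}
L.~Asimow and B.~Roth.
The rigidity of graphs.
\emph{Trans. Amer. Math. Soc.}, 245:279--289, 1978.

\bibitem{BPPRS}
D.~Barnes, J.~Petr, J.~Portier, B.~Randall Shaw, and A.~Sergeev.
Reconstructing almost all of a point set in $\R^d$ from randomly revealed pairwise distances.
arXiv:2401.01882, 2024.

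\bibitem{BT22}
I.~Benjamini and E.~Tzalik.
Determining a points configuration on the line from a subset of the pairwise distances.
arXiv:2208.13855, 2022.

\bibitem{BT85}
B.~Bollob\'as and A.~Thomason.
Random graphs of small order.
In \emph{Random Graphs '83}, North-Holland Math. Stud. 118, pages 47--97, 1985.

\bibitem{CRR}
V.~Chernyshev, J.~Rauch, and D.~Rautenbach.
Forest cuts in sparse graphs.
\emph{Discrete Math.}, 348(11):114594, 2025.

\bibitem{CHHN}
K.~Clinch, J.~Haslegrave, T.~Huynh, and A.~Nixon.
Sharp thresholds for NAC-colourings and stable cuts in random graphs.
arXiv:2510.05838, 2025.

\bibitem{DNS}
S.~Dewar, A.~Nixon, and B.~Smith.
The number of realisations of a random graph.
arXiv:2605.18487, 2026.

\bibitem{ER60}
P.~Erd\H{o}s and A.~R\'enyi.
On the evolution of random graphs.
\emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 5:17--61, 1960.

\bibitem{ER61}
P.~Erd\H{o}s and A.~R\'enyi.
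On the strength of connectedness of a random graph.
\emph{Acta Math. Acad. Sci. Hungar.}, 12:261--267, 1961.

\bibitem{GIMPS}
A.~Gir\~ao, F.~Illingworth, L.~Michel, E.~Powierski, and A.~Scott.
Reconstructing a point set from a random subset of its pairwise distances.
\emph{SIAM J. Discrete Math.}, 38(4):2709--2720, 2024.

\bibitem{GLS19}
G.~Grasegger, J.~Legersk\'y, and J.~Schicho.
Graphs with flexible labelings.
\emph{Discrete Comput. Geom.}, 62(2):461--480, 2019.

\bibitem{GLS20}
G.~Grasegger, J.~Legersk\'y, and J.~Schicho.
Graphs with flexible labelings allowing injective realizations.
\emph{Discrete Math.}, 343(6):111713, 2020.

\bibitem{Heintz}
J.~Heintz.
Definability and fast quantifier elimination in algebraically closed fields.
\emph{Theoret. Comput. Sci.}, 24(3):239--277, 1983.

\bibitem{JLR}
S.~Janson, T.~\L{}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}.
Wiley, 2000.

\bibitem{KKL}
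J.~Kahn, G.~Kalai, and N.~Linial.
The influence of variables on Boolean functions.
In \emph{Proc. 29th FOCS}, pages 68--80, 1988.

\bibitem{LNPR}
A.~Lew, E.~Nevo, Y.~Peled, and O.~E. Raz.
Sharp threshold for rigidity of random graphs.
\emph{Bull. Lond. Math. Soc.}, 55(1):490--501, 2023.

\bibitem{McA}
D.~A. McAllester.
Some PAC-Bayesian theorems.
\emph{Machine Learning}, 37:355--363, 1999.

\bibitem{MNPS}
R.~Montgomery, R.~Nenadov, J.~Portier, and T.~Szab\'o.
Global rigidity of random graphs in $\R$.
arXiv:2401.10803, 2024.

\bibitem{OD}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem{Peled}
Y.~Peled.
On the $d$-rigidity phase transition in random graphs.
arXiv:2605.25711, 2026.

\bibitem{PSW}
B.~Pittel, J.~Spencer, and N.~Wormald.
Sudden emergence of a giant $k$-core in a random graph.
\emph{J. Combin. Theory Ser. B}, 67(1):111--151, 1996.

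\bibitem{RBG}
L.~R\'onyai, L.~Babai, and M.~K. Ganapathy.
On the number of zero-patterns of a sequence of polynomials.
\emph{J. Amer. Math. Soc.}, 14(3):717--735, 2001.

\bibitem{Spencer}
J.~Spencer.
Threshold functions for extension statements.
\emph{J. Combin. Theory Ser. A}, 53(2):286--305, 1990.

\bibitem{Zak}
G.~Zakharov.
Sharp threshold for reconstructing points on the line.
arXiv:2604.09176, 2026.

\end{thebibliography}

\end{document}
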